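\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathcal]{euscript}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{constr}[subsection]{Construction}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ssec}{\subsection}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\Ac}{\mathcal{A}c}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\maps}{maps}
\DeclareMathOperator{\Hom}{Hom}
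\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Twisted Nil groups of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vogel conjectured that Waldhausen's Nil groups vanish for a class of rings which includes
all rings of finite weak dimension, and hence all $C^*$-algebras.
We show that this fails for every unital $C^*$-algebra that is not subhomogeneous,
and that it holds for a von Neumann algebra exactly when the algebra is subhomogeneous.
The proof gives a way of moving non-zero Nil classes from one ring to another along a pair of flat bimodules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The K-theory of a regular noetherian ring does not change when one adjoins a variable.
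In noncommutative algebra the variable may be replaced by a bimodule. For a ring $A$ and an $A$-bimodule $M$ that is flat on one side, put
\[
T_A(M) = A \oplus M \oplus (M\otimes_A M) \oplus \cdots,
\qquad
NK_i(A;M) = \mathrm{coker}\big(K_i(A) \to K_i(T_A(M))\big).
\]
Up to a shift these are Waldhausen's {\it twisted Nil groups}. Groups of this kind are the error terms in the
Mayer--Vietoris sequences of amalgamated products and HNN extensions \cite{Wal}. For $M=A$ one recovers the groups $NK_i(A)$ of Bass.

\ssec{Regularity}
Waldhausen proved that his Nil groups vanish in the connective range over regular coherent rings.
Vogel introduced a wider notion of regularity, which holds for every ring of finite weak dimension,
and conjectured that it still forces the Nil groups to vanish (see \cite{Bih}, \cite{Vog}).
We use the nonconnective form of the statement. We say that {\it $A$ satisfies Vogel's conjecture} if
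$NK_i(A;M)=0$ for all $i \in \mathbb{Z}$ and all bimodules $M$ that are flat on one side.

For abstract categories, regularity does not control the negative degrees.
Neeman constructed a category with a bounded t-structure and non-zero $K_{-2}$ \cite{Nee}.
Efimov determined the exact range in which d\'evissage holds for such categories, and showed that their Nil groups can be non-zero below that range \cite{Efi}.
These examples are categories of acyclic complexes of vector bundles on singular curves.

\ssec{Operator algebras}
A large natural class of regular rings in Vogel's sense comes from analysis.
Closed one-sided ideals of $C^*$-algebras are flat \cite{Wod}, so every unital $C^*$-algebra has weak dimension at most $2$.
Von Neumann algebras are even semihereditary.

There is also direct evidence for vanishing in this class. Rosenberg conjectured that $C^*$-algebras are K-regular (see \cite{Ros97}, \cite{Ros05}).
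This is known for stable $C^*$-algebras \cite{Ros97} and for commutative ones \cite{CT}, \cite{Aok}.
Vogel's conjecture would account for all of it by a single homological principle.

We show that no such principle is available. Recall that a $C^*$-algebra is {\it subhomogeneous} if the dimensions of its irreducible representations have a finite bound.

\begin{thm}[Theorem~\ref{thm:main_proof}]\label{thm:main}
Let $A$ be a unital $C^*$-algebra that is not subhomogeneous.
Then there is an $A$-bimodule $M$, flat on both sides, such that the abelian group $NK_{-1}(A;M)$ has infinite rank.
\end{thm}

This applies to $B(H)$ for infinite-dimensional $H$, to the unitized algebra of compact operators,
and to every infinite-dimensional simple unital $C^*$-algebra.
For von Neumann algebras we obtain a complete answer:

\begin{thm}[Theorem~\ref{thm:vN_proof}]\label{thm:vN}
A von Neumann algebra satisfies Vogel's conjecture if and only if it is subhomogeneous.
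In particular, the von Neumann algebra of a discrete group satisfies it if and only if the group is virtually abelian.
\end{thm}

The degree in Theorem~\ref{thm:main} cannot be raised: for a von Neumann algebra the groups $NK_i(A;M)$ vanish for $i \geq 0$ (Corollary~\ref{cor:vanishing}).

We do not settle Rosenberg's conjecture. Our bimodule is a bimodule over the underlying ring of $A$.
It carries no norm, and its left and right actions of $\mathbb{C}$ are not required to agree.
We also leave open whether every subhomogeneous $C^*$-algebra satisfies Vogel's conjecture.

\ssec{Outline of the proof}
We define $NK(\sC;M)$ for a stable $\infty$-category $\sC$ and an endofunctor $M$ of its ind-completion, and use two properties of this spectrum.
\begin{enumerate}
\item It is {\it cyclic}: $NK(\sC;QP) \simeq NK(\sD;PQ)$ (Proposition~\ref{prop:cyclic}).
\item In the presence of a bounded t-structure, $NK_{-1}$ takes inclusions of bimodules to injections (Proposition~\ref{prop:estimate}).
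This is a consequence of Efimov's d\'evissage theorem.
\end{enumerate}
Suppose that the identity of $\sC$ embeds in $QP$. Then a non-zero class for $(\sC,M)$ stays non-zero for $(\sC,QPM)$ by (2),
and becomes a class for $(\sD,PMQ)$ by (1). No t-structure on $\sD$ is needed.

We apply this twice. First we move Efimov's class from the acyclic complexes on a cuspidal cubic to the ring
\[
U = \prod_{n \geq 1} \Mat_n(\mathbb{Q}).
\]
Then we move it from $U$ to $A$. The algebra $A$ need not contain any matrix algebra of size greater than one, and the elements of $U$ are unbounded.
However, $U$ acts on a product of mutually orthogonal closed right ideals of $A$. This product is flat, and that is enough.

\ssec{Structure of the paper}
In Section~\ref{section:nil} we recall the categories of twisted nilpotent endomorphisms and prove cyclicity.
In Section~\ref{section:t} we equip them with t-structures and prove the injectivity statement.
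Section~\ref{section:matrices} treats the ring $U$.
In Section~\ref{section:main} we prove the main results.

\ssec*{Notations \& Conventions}
\begin{itemize}
\item Rings are unital, modules are right modules, and K-theory is nonconnective.
We write $\Mod_A$ for the derived $\infty$-category of $A$ and $\Perf_A$ for its compact objects.
\item The letters $\sC,\sD$ denote small idempotent complete stable $\infty$-categories.
We write $\widehat{\sC}$ for the ind-completion and $\maps$ for mapping spectra.
\item We use freely that K-theory preserves filtered colimits and takes exact sequences of such categories to fiber sequences \cite{BGT}.
\item We index t-structures homologically. A bounded t-structure on $\sC$ is always extended to $\widehat{\sC}$ by filtered colimits.
A functor is {\it left t-exact} if it preserves the objects in degrees $\leq 0$.
\end{itemize}

\section{Reminder on twisted nilpotent endomorphisms}\label{section:nil}

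A {\bf bimodule} over $\sC$ is a colimit-preserving endofunctor of $\widehat{\sC}$.
Bimodules over $\Perf_A$ are the functors $-\otimes_A M$ for $A$-bimodule spectra $M$. We use the same letter for $M$ and for the functor.

\begin{defn}
Let $M$ be a bimodule over $\sC$.
\begin{enumerate}
\item $\End(\sC;M)$ is the stable $\infty$-category of pairs $(x,\phi)$ with $x \in \sC$ and $\phi: x \to Mx$.
\item $\Nil(\sC;M)$ is its thick subcategory generated by the pairs $(x,0)$.
\item $\sC[M]$ is the subcategory of compact objects in the $\infty$-category of pairs consisting of $y \in \widehat{\sC}$ and a map $My \to y$.
\item $NK(\sC;M)$ is the cofiber of the map $K(\sC) \to K(\sC[M])$ induced by the free functor $x \mapsto \bigoplus_{n \geq 0} M^n x$.
\end{enumerate}
\end{defn}

If $M$ is an ordinary $A$-bimodule that is flat on one side, then its derived tensor powers are discrete and $\Perf_A[M] \simeq \Perf_{T_A(M)}$.
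Thus we recover the groups of the introduction.
For $M = \id$ we have $\sC[\id] \simeq \sC \otimes \Perf_{\mathbb{S}[t]}$, so $NK(-;\id)$ is a localizing invariant that preserves filtered colimits.

\ssec{}
The category $\End(\sC;M)$ is a lax equalizer, so by \cite[Proposition~II.1.5]{NS} there is a fiber sequence
\begin{equation}\label{eq:maps}
\maps\big((x,\phi),(y,\psi)\big) \to \maps(x,y) \to \maps(x,My).
\end{equation}
The second map sends $u$ to $\psi u - M(u)\phi$. The same formula holds if $x$ and $y$ are allowed to lie in $\widehat{\sC}$.

The next statement goes back to Waldhausen \cite{Wal}. See \cite{LT} for ring spectra and \cite{Sos} for stable $\infty$-categories with $M=\id$.
We recall the usual argument with a projective line.

\begin{prop}\label{prop:NK=Nil}
There is an equivalence, natural in $M$,
\[
\Omega NK(\sC;M) \simeq \Cofib\big(K(\sC) \to K(\Nil(\sC;M))\big),
\]
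where the map on the right is the split injection induced by $x \mapsto (x,0)$.
\end{prop}
\begin{proof}
Consider the $\infty$-category of triples
\[
Y = \big(y_1,\ y_0,\ (u,v): y_1 \to y_0 \oplus My_0\big), \qquad y_0,y_1 \in \widehat{\sC}.
\]
It is compactly generated, and its subcategory $\sP$ of compact objects consists of the triples with $y_0,y_1 \in \sC$.
The functors $x \mapsto (0,x,0)$ and $Y \mapsto y_1$ form an exact sequence $\sC \to \sP \to \sC$.

By \eqref{eq:maps} the functor $(x,\phi) \mapsto (x,x,(\id,\phi))$ embeds $\Nil(\sC;M)$ fully faithfully in $\sP$.
The mapping spectrum from the image of $(x,0)$ to $Y$ is $\maps(x,\Fib(v))$.
Hence the right orthogonal of $\Nil(\sC;M)$ in $\widehat{\sP}$ consists of the triples for which $v$ is invertible.
Such a triple is the same as a pair $(y_0,\, uv^{-1}: My_0 \to y_0)$. We obtain an exact sequence
\[
\Nil(\sC;M) \to \sP \to \sC[M].
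\]
The object $(0,x,0)$ corepresents $Y \mapsto \maps(x,y_0)$, so it is sent to the free object on $x$.

It follows that $NK(\sC;M)$ is the cofiber of the composite
\[
K(\Nil(\sC;M)) \to K(\sP) \xrightarrow{\,y_1\,} K(\sC).
\]
This composite forgets the endomorphism. It is a retraction of the map in the statement, and the claim follows.
\end{proof}

For rings, versions of the following equivalence are due to Davis, Khan and Ranicki \cite{DKR} and to Vogel \cite{Vog}.
It is important for us that neither functor has to preserve compact objects.

\begin{prop}\label{prop:cyclic}
For colimit-preserving functors $P: \widehat{\sC} \to \widehat{\sD}$ and $Q: \widehat{\sD} \to \widehat{\sC}$ we have
\[
NK(\sC;QP) \simeq NK(\sD;PQ).
\]
\end{prop}
\begin{proof}
Let $L$ be the bimodule $(x,y) \mapsto (Qy,Px)$ over $\sC \times \sD$, and put $\sN = \Nil(\sC\times\sD;L)$.
By symmetry it suffices to identify $NK(\sC \times \sD;L)$ with $NK(\sC;QP)$.

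Objects of $\sN$ are tuples $X = (x,y,\alpha: x \to Qy, \beta: y \to Px)$. Put
\[
\rho(X) = (x, Q(\beta)\alpha).
\]
This defines an exact functor $\rho: \sN \to \Nil(\sC;QP)$ whose image generates.
By \eqref{eq:maps} the functor $y \mapsto (0,y,0,0)$ embeds $\sD$ fully faithfully in $\sN$, and $\rho$ vanishes on $\sD$.
We claim that $\sN/\sD \to \Nil(\sC;QP)$ is fully faithful.

Allow for a moment tuples $X' = (x',y',\alpha',\beta')$ with non-compact entries. For $X \in \sN$ the spectrum $\maps(X,X')$ is the fiber of
\begin{align*}
\maps(x,x') \oplus \maps(y,y') &\to \maps(x,Qy') \oplus \maps(y,Px'),\\
(u,v) &\mapsto \big(\alpha' u - Q(v)\alpha,\ \beta' v - P(u)\beta\big).
\end{align*}
It commutes with filtered colimits in $X'$. If $\beta'$ is invertible, we can use the second component to eliminate $v$.
What remains is the map in \eqref{eq:maps} for $\rho X$ and $\rho X'$. So in that case
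\begin{equation}\label{eq:rho}
\rho: \maps(X,X') \xrightarrow{\ \sim\ } \maps(\rho X,\rho X').
\end{equation}

Now take $X' = (x',0,0,0)$ with $x' \in \sC$. Write $Px'$ as a filtered colimit of objects $y_i \in \sD$, and put
\[
X'_i = (x',y_i,0,y_i \to Px'), \qquad X'' = \varinjlim X'_i = (x',Px',0,\id).
\]
The natural map $X' \to X'_i$ has cofiber $(0,y_i,0,0) \in \sD$. In particular $X'_i \in \sN$.
By \eqref{eq:rho} the ind-object $(X'_i)_i$ is right orthogonal to $\sD$, so it is the localization of $X'$ away from $\sD$. Therefore
\[
\maps_{\sN/\sD}(X,X') \simeq \maps(X,X'') \simeq \maps(\rho X,\rho X'') \simeq \maps(\rho X,\rho X').
\]
The objects $X'$ generate $\sN/\sD$, which proves the claim.

Thus $\sD \to \sN \to \Nil(\sC;QP)$ is an exact sequence. It receives a map from the exact sequence $\sD \to \sC\times\sD \to \sC$.
Taking cofibers in K-theory and applying Proposition~\ref{prop:NK=Nil} finishes the proof.
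\end{proof}

\section{Inclusions of bimodules}\label{section:t}

In this section $\sC$ has a bounded t-structure. The essential input is the following theorem, which is stated in this form in the introduction of \cite{Efi}.

\begin{thm}[Efimov]\label{thm:efimov}
Let $F$ be a t-exact functor between small stable $\infty$-categories with bounded t-structures, whose image generates the target as a thick subcategory.
Let $n \geq 1$. Assume that for all $X,Y$ in the heart of the source the map
\[
\Ext^i(X,Y) \to \Ext^i(FX,FY)
\]
is bijective for $i \leq n-1$ and injective for $i=n$.
Then $K_j(F)$ is bijective for $j \geq -n$ and injective for $j=-n-1$.
\end{thm}

\begin{lem}\label{lem:tstructure}
If $M$ is left t-exact, then $\Nil(\sC;M)$ has a bounded t-structure in which an object lies in degrees $\geq 0$, or $\leq 0$, exactly when its underlying object does.
\end{lem}
\begin{proof}
We first prove this for $\End(\sC;M)$. The required orthogonality follows from \eqref{eq:maps} and the left t-exactness of $M$.
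Given $(x,\phi)$, the composite $\tau_{\geq 0}x \to Mx \to M\tau_{<0}x$ is null.
So $\phi$ restricts to a map $\phi': \tau_{\geq 0}x \to M\tau_{\geq 0}x$.
The resulting morphism $(\tau_{\geq 0}x,\phi') \to (x,\phi)$ is the required truncation.

The heart consists of the pairs $(x, x \to \pi_0Mx)$ with $x \in \sC^\heartsuit$.
The functor $\pi_0M$ preserves monomorphisms, so every subobject and every quotient of a pair $(x,0)$ again has zero endomorphism.
Hence the iterated extensions of such pairs form a Serre subcategory of the heart.
The objects whose homotopy objects lie in this Serre subcategory form a thick subcategory that is closed under truncations and generated by the pairs $(x,0)$.
This subcategory is $\Nil(\sC;M)$.
\end{proof}

\begin{prop}\label{prop:estimate}
Let $M \to M'$ be a map of left t-exact bimodules over $\sC$ with cofiber $C$, and let $n \geq 1$.
Assume that $Cy \in \widehat{\sC}_{\leq 1-n}$ for all $y \in \sC^\heartsuit$. Then
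\[
NK_i(\sC;M) \to NK_i(\sC;M')
\]
is bijective for $i \geq 1-n$ and injective for $i=-n$.

In particular, if $\pi_0My \to \pi_0M'y$ is a monomorphism for all $y \in \sC^\heartsuit$, then the map on $NK_{-1}$ is injective.
\end{prop}
\begin{proof}
The induced functor $F: \Nil(\sC;M) \to \Nil(\sC;M')$ is t-exact for the t-structures of Lemma~\ref{lem:tstructure}, and its image generates.
Let $X,Y$ lie in the heart of the source, with underlying objects $x,y$. By \eqref{eq:maps},
\[
\Fib\big(\maps(X,Y) \to \maps(FX,FY)\big) \simeq \Omega^2\maps(x,Cy).
\]
The right side lies in degrees $\leq -n-1$. This is the hypothesis of Theorem~\ref{thm:efimov}.
The first claim now follows from Proposition~\ref{prop:NK=Nil}. The second claim is the case $n=1$.
\end{proof}

\begin{cor}\label{cor:vanishing}
Let $A$ be a left and right coherent ring of finite weak dimension, and let $M$ be a bimodule that is flat on one side.
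Then $NK_i(A;M)=0$ for $i \geq 0$.
\end{cor}
\begin{proof}
Passing to opposite rings does not change K-theory, so we may assume that $-\otimes_A M$ is t-exact.
Finitely presented $A$-modules are perfect, so the standard t-structure restricts to a bounded t-structure on $\Perf_A$.
Apply Proposition~\ref{prop:estimate} to $0 \to M$ with $n=1$.
\end{proof}

Recall that a ring $S$ is {\bf von Neumann regular} if all $S$-modules are flat.
Then $\Perf_S$ has a bounded t-structure whose heart consists of the finitely generated projective modules.

\begin{thm}\label{thm:transfer}
Let $S$ be a von Neumann regular ring and let $A$ be any ring.
Let $P$ be an $(S,A)$-bimodule and $Q$ an $(A,S)$-bimodule, both flat over $A$.
Assume that there is an injective map of $S$-bimodules $S \to P \otimes_A Q$.
Then for every $S$-bimodule $N$ the $A$-bimodule
\[
M = Q \otimes_S N \otimes_S P
\]
is flat on both sides, and $NK_{-1}(S;N)$ embeds in $NK_{-1}(A;M)$.
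\end{thm}
\begin{proof}
Tensoring with $M$ on either side is a composite of three exact functors, so $M$ is flat on both sides.
For the same reason all tensor products below agree with the derived ones.
The map $N \to N \otimes_S P \otimes_A Q$ is injective because $N$ is flat over $S$.
Propositions~\ref{prop:estimate} and~\ref{prop:cyclic} now give
\[
NK_{-1}(S;N) \hookrightarrow NK_{-1}(S;N \otimes_S P \otimes_A Q) \cong NK_{-1}(A;Q \otimes_S N \otimes_S P). \qedhere
\]
\end{proof}

\section{Products of matrix algebras}\label{section:matrices}

Fix a countable field $k$ and put $U_k = \prod_{n \geq 1}\Mat_n(k)$. This ring is von Neumann regular.
By Morita equivalence in each coordinate, its finitely generated projective modules are the sequences $(L_n)_{n \geq 1}$ of $k$-vector spaces with
\[
\sup_n \frac{\dim L_n}{n} < \infty.
\]
Morphisms are arbitrary sequences of linear maps. Kernels and cokernels are computed coordinatewise.

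\ssec{The cuspidal cubic}
Let $X$ be the projective cuspidal cubic over $k$. Let $\sV$ be the additive category of vector bundles on $X$, and let $\mathbf{K}^b(\sV)$ be the stable $\infty$-category of bounded complexes in $\sV$ up to chain homotopy.
There is an exact sequence
\begin{equation}\label{eq:ac}
\Ac \to \mathbf{K}^b(\sV) \to \Perf_X,
\end{equation}
where $\Ac$ consists of the acyclic complexes.
By \cite{Nee} (see also \cite{Efi}), $\Ac$ has a bounded t-structure with the following description.
A complex $C$ lies in degrees $\geq 0$, or $\leq 0$, exactly when the homology of $\Hom(V,C)$ does for every $V \in \sV$.

The next computation underlies Efimov's examples in \cite{Efi}.

\begin{lem}\label{lem:cusp}
The group $NK_0(X)$ embeds in $NK_{-1}(\Ac;\id)$, and it surjects onto the additive group $tk[t]$.
\end{lem}
\begin{proof}
Since $X$ is proper, $\mathbf{K}^b(\sV)$ is a filtered union of categories $\Perf_\Lambda$, where $\Lambda$ runs over the finite-dimensional algebras $\Hom(V,V)$.
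For such an algebra $NK_0(\Lambda)=0$, because $K_0$ is insensitive to nilpotent ideals and semisimple rings are regular.
Hence $NK_0(\mathbf{K}^b(\sV);\id)=0$, and the boundary map of \eqref{eq:ac} is the required embedding.

The units--Picard sequence of the conductor square of $\mathbb{P}^1 \to X$ gives $\Pic(X) = \mathbb{Z} \oplus k$ and $\Pic(X\times\mathbb{A}^1) = \mathbb{Z} \oplus k[t]$.
The determinant therefore induces a surjection $NK_0(X) \to k[t]/k$.
\end{proof}

\begin{lem}\label{lem:evaluation}
There is a t-exact functor $f: \Ac \to \Perf_{U_k}$ that is faithful on hearts.
\end{lem}
\begin{proof}
Since $k$ is countable, we can list the vector bundles on $X$ up to isomorphism as $V_1,V_2,\dots$.
Choose positive integers $r_1<r_2<\cdots$ with $r_j \geq \dim\Hom(V_j,V_i)$ for all $i \leq j$.
Send a bundle $V$ to the sequence with $L_{r_j} = \Hom(V_j,V)$ for all $j$, and with zero in the other coordinates.
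We have $\dim L_n \leq n$ for all large $n$, so this is an additive functor from $\sV$ to finitely generated projective $U_k$-modules.

Extend it to complexes and restrict it to $\Ac$. The homology of $f(C)$ in the coordinate $r_j$ is the homology of $\Hom(V_j,C)$.
Thus $f$ is t-exact and sends non-zero objects to non-zero objects. An exact functor of abelian categories with the latter property is faithful.
\end{proof}

\begin{thm}\label{thm:matrices}
There is a $U_k$-bimodule $N$ such that $NK_0(X)$ embeds in $NK_{-1}(U_k;N)$.
\end{thm}
\begin{proof}
Extend $f$ to a t-exact functor $\widehat{\Ac} \to \Mod_{U_k}$ and let $g$ be its right adjoint.
Then $g$ is left t-exact. It preserves colimits because $f$ preserves compact objects.

For $x \in \Ac^\heartsuit$ the unit $x \to \pi_0gfx$ is a monomorphism.
Indeed, if a map $x' \to x$ in $\Ac^\heartsuit$ becomes zero in $\pi_0 gfx$, then $f$ sends it to zero by adjunction, so it is zero by Lemma~\ref{lem:evaluation}.
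The objects $x'$ generate the heart of $\widehat{\Ac}$, so the kernel of the unit vanishes.
Lemma~\ref{lem:cusp} and Propositions~\ref{prop:estimate} and~\ref{prop:cyclic} give
\[
NK_0(X) \hookrightarrow NK_{-1}(\Ac;\id) \hookrightarrow NK_{-1}(\Ac;gf) \cong NK_{-1}(\Perf_{U_k};fg).
\]

It remains to replace $fg$ by an ordinary bimodule. The functor $fg$ is given by the bimodule spectrum $N' = fg(U_k)$, which lies in degrees $\leq 0$.
Put $N = \tau_{\geq 0}N' = \pi_0N'$. The functor $-\otimes_{U_k}N$ is t-exact.
The cofiber of $N \to N'$ lies in degrees $\leq -1$, and so does its tensor product with any finitely generated projective module.
By Proposition~\ref{prop:estimate} with $n=2$, the map $N \to N'$ induces an isomorphism on $NK_{-1}$.
\end{proof}

\begin{rem}
Let $A$ be a von Neumann regular ring containing $U_k$. Theorem~\ref{thm:transfer} with $P=Q=A$ shows that $A$ does not satisfy Vogel's conjecture.
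An example is the endomorphism ring of an infinite-dimensional vector space over any field.
\end{rem}

\section{Nil groups of operator algebras}\label{section:main}

Put $U = U_{\mathbb{Q}}$. Until Theorem~\ref{thm:main_proof}, $A$ is a unital $C^*$-algebra that is not subhomogeneous.
We construct the bimodules needed in Theorem~\ref{thm:transfer}.

We use Glimm's lemma in the following form \cite[Proposition~4.10]{KR}.
If a $C^*$-algebra $B$ has an irreducible representation of dimension at least $n$, then there is a non-zero $*$-homomorphism $C_0(0,1] \otimes \Mat_n(\mathbb{C}) \to B$.

\begin{lem}\label{lem:cones}
There are non-zero $*$-homomorphisms
\[
\varphi_n: C_0(0,1] \otimes \Mat_n(\mathbb{C}) \to A, \qquad n \geq 1,
\]
with mutually orthogonal images.
\end{lem}
\begin{proof}
For each $m$ choose an irreducible representation $\pi_m$ of dimension at least $m$.
Let $O_m$ be the set of self-adjoint $h \in A$ such that the spectrum of $\pi_m(h)$ has at least $m$ points.
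Equivalently, the operators $1,\pi_m(h),\dots,\pi_m(h)^{m-1}$ are linearly independent.
This set is open, and it is non-empty by Kadison's transitivity theorem.
On any real line through a point of $O_m$, its complement lies in the zero set of a non-zero polynomial. So $O_m$ is dense among the self-adjoint elements.
By Baire's theorem there is an element $h$ that lies in every $O_m$.

Let $\Sigma_m$ be the spectrum of $\pi_m(h)$. By compactness there is a real number $s$ such that
$\sup_m |\Sigma_m \cap I| = \infty$ for every neighbourhood $I$ of $s$.
We can therefore choose inductively pairwise disjoint open sets $J_n \subset \mathbb{R}$, each at positive distance from $s$, such that $J_n$ contains at least $n$ points of some $\Sigma_{m(n)}$.

Let $f_n \geq 0$ be a continuous function that is positive exactly on $J_n$.
The hereditary subalgebras $B_n = \overline{f_n(h)Af_n(h)}$ are mutually orthogonal.
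The representation $\pi_{m(n)}$ restricts to an irreducible representation of $B_n$ on the closure of the range of $\pi_{m(n)}(f_n(h))$, which has dimension at least $n$.
Now apply Glimm's lemma to $B_n$.
\end{proof}

\begin{constr}\label{constr:PQ}
Let $\iota \in C_0(0,1]$ be the identity function, and put
\[
h_n = \varphi_n(\iota \otimes 1), \qquad E_n = \overline{h_nA}.
\]
The action of $C_0(0,1] \otimes \Mat_n(\mathbb{C})$ on the Hilbert $A$-module $E_n$ is non-degenerate, so it extends to multipliers.
Thus $E_n$ is a $(\Mat_n(\mathbb{C}),A)$-bimodule, with $u \cdot \varphi_n(b)a = \varphi_n(ub)a$.
In the same way $E_n^* = \overline{Ah_n}$ is an $(A,\Mat_n(\mathbb{C}))$-bimodule. We set
\[
P = \prod_{n \geq 1}E_n, \qquad Q = \prod_{n \geq 1}E_n^*.
\]
These are algebraic products, with no condition on the norms. So $P$ is a $(U,A)$-bimodule and $Q$ is an $(A,U)$-bimodule.
\end{constr}

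Products of flat $A$-modules need not be flat, since $A$ need not be coherent.
Here orthogonality lets us reduce to a single closed right ideal, where the factorization argument of \cite{Wod} applies.

\begin{lem}\label{lem:flat}
The modules $P$ and $Q$ are flat over $A$.
\end{lem}
\begin{proof}
By taking adjoints it suffices to treat $P$. Let $E \subset A$ be the closure of $\sum_n E_n$.
Since $E_n^*E_m=0$ for $n \neq m$, there are contractive $A$-linear projections $p_n: E \to E_n$.

We verify the equational criterion for flatness. Let $\xi$ be a row of $d$ elements of $P$ and let $a$ be a column of $d$ elements of $A$ with $\xi a=0$.
Write $\xi_n$ for the $n$-th coordinate of $\xi$, which is a row over $E_n$. Choose $\varepsilon_n>0$ such that
\[
x = \sum_n \varepsilon_n\xi_n
\]
converges absolutely. Then $x$ is a row over $E$ and $xa=0$.

Put $c = (x^*x)^{1/4} \in \Mat_d(A)$. It is a limit of polynomials in $x^*x$ without constant term, so $ca=0$.
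By functional calculus the rows $x(x^*x+\delta)^{-1/4}$ converge as $\delta \to 0$ to a row $y$ with $yc=x$.
The entries of $y$ lie in the closed right ideal $E$.
Let $\eta$ be the row over $P$ with coordinates $\eta_n = \varepsilon_n^{-1}p_n(y)$.
Then $\xi = \eta c$ and $ca=0$, as required.
\end{proof}

\begin{lem}\label{lem:central}
There is an injective map of $U$-bimodules $U \to P \otimes_A Q$.
\end{lem}
\begin{proof}
Consider the element $z = (h_n)_n \otimes (h_n)_n$. We claim that $uz=zu$ for every $u = (u_n)_n \in U$.
Choose $\varepsilon_n>0$ with $\sum_n\varepsilon_n(1+\|u_n\|)<\infty$, and put
\[
a = \sum_n\varepsilon_n\varphi_n(\iota^{1/2} \otimes u_n) \in A, \qquad
b = \sum_n\varepsilon_nh_n^{1/2} \in A, \qquad
\zeta = (\varepsilon_n^{-1}h_n^{1/2})_n \in P.
\]
The images of the $\varphi_n$ are mutually orthogonal, so
\[
\zeta a = u\cdot(h_n)_n, \qquad \zeta b = (h_n)_n
\]
in $P$, and
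\[
a\cdot(h_n)_n = \big(\varepsilon_n\varphi_n(\iota^{3/2} \otimes u_n)\big)_n = b\cdot(h_n)_n\cdot u
\]
in $Q$. Therefore
\[
uz = \zeta \otimes a\,(h_n)_n = \zeta \otimes b\,(h_n)_n\,u = zu.
\]

Thus $u \mapsto uz$ is a map of bimodules. Multiplication in the $n$-th coordinate defines a map $P \otimes_A Q \to A$, which sends $uz$ to $\varphi_n(\iota^2 \otimes u_n)$.
If $u_n \neq 0$, then $\iota^2 \otimes u_n$ generates $C_0(0,1] \otimes \Mat_n(\mathbb{C})$ as a closed ideal, so its image under $\varphi_n$ is non-zero.
This proves injectivity.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{thm}\label{thm:main_proof}
Let $A$ be a unital $C^*$-algebra that is not subhomogeneous.
Then there is an $A$-bimodule $M$, flat on both sides, such that $NK_{-1}(A;M)$ has infinite rank.
\end{thm}
\begin{proof}
Let $N$ be the bimodule of Theorem~\ref{thm:matrices} for $k=\mathbb{Q}$, and let $P$ and $Q$ be as in Construction~\ref{constr:PQ}.
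By Lemmas~\ref{lem:flat} and~\ref{lem:central} we may apply Theorem~\ref{thm:transfer}.
The bimodule $M = Q \otimes_U N \otimes_U P$ is flat on both sides, and
\[
NK_0(X) \hookrightarrow NK_{-1}(U;N) \hookrightarrow NK_{-1}(A;M).
\]
By Lemma~\ref{lem:cusp} the group on the left surjects onto $t\mathbb{Q}[t]$, so it has infinite rank.
\end{proof}

\begin{thm}\label{thm:vN_proof}
For a von Neumann algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is subhomogeneous;
\item $K(A) \to K(T_A(M))$ is an equivalence for every bimodule $M$ that is flat on one side;
\item $NK_{-1}(A;M)=0$ for every bimodule $M$ that is flat on both sides.
\end{enumerate}
If $A$ is the von Neumann algebra of a discrete group $G$, these conditions hold if and only if $G$ is virtually abelian.
\end{thm}
\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:main_proof}.

Assume (1). Then $A$ is a finite product of matrix algebras over commutative von Neumann algebras.
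The latter are semihereditary, and polynomial rings in finitely many variables over a commutative semihereditary ring are coherent \cite[Section~7.3]{Gla}.
Hence for every $j \geq 0$ the Laurent polynomial ring $A[\mathbb{Z}^j]$ is left and right coherent, and it has finite weak dimension. We have
\[
T_A(M)[\mathbb{Z}^j] = T_{A[\mathbb{Z}^j]}(M[\mathbb{Z}^j]).
\]
By the fundamental theorem of K-theory, $NK_{i-j}(A;M)$ is therefore a direct summand of $NK_i(A[\mathbb{Z}^j];M[\mathbb{Z}^j])$.
This group vanishes for $i \geq 0$ by Corollary~\ref{cor:vanishing}. Since $j$ is arbitrary, (2) follows.

Finally, let $A$ be the von Neumann algebra of $G$.
If $G$ has an abelian subgroup of index $d$, then $A$ embeds in the $d \times d$ matrices over a commutative von Neumann algebra, so it is subhomogeneous.
Conversely, if $A$ is subhomogeneous, then its subalgebra $\mathbb{C}[G]$ satisfies a polynomial identity.
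By the theorem of Isaacs and Passman \cite{IP}, this forces $G$ to be virtually abelian.
\end{proof}

\end{document}
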